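\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Que}{Question}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Plane Curves with Many Simple Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inequality of Hirzebruch, Ivinskis and Kobayashi limits the simple
singularities that a complex plane curve of given degree can have.
Curves of even degree which attain it are called Miyaoka--Kobayashi curves.
Apart from three types of sextics found in the 1980s, none has been known.
We settle the existence problem by constructing such curves in degrees $12$
and $18$. The first one consists of six lines and three conics.

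The same inequality shows that a curve of degree $n$ with simple singularities
has at most $\frac29n^2$ tacnodes. For every $N\ge1$ we construct a curve of
degree $8N$ whose singularities are exactly $\frac12(27N^2-3N)$ tacnodes.
This raises the asymptotic lower bound from $\frac15n^2$ to
$\frac{27}{128}n^2$.
\end{abstract}

\maketitle

\section*{Introduction}

A singular point $p$ of a reduced curve $f=0$ in $\CC P^2$ is \emph{simple} if
it is of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$. The surface singularity
$w^2=f$ above $p$ is then the quotient of $\CC^2$ by a finite group
$G_p\subset SU(2)$. If $\mu_p$ is the Milnor number, we call
\[ m(p)=\mu_p+1-\frac1{|G_p|} \]
the \emph{weight} of $p$. Only three types will occur in our examples:
\emph{nodes} $A_1$ (locally $y^2=x^2$), \emph{tacnodes} $A_3$ (locally
$y^2=x^4$), and \emph{ordinary triple points} $D_4$ (locally $y^3=x^3$).
Their weights are $\frac32$, $\frac{15}4$ and $\frac{39}8$.

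Let $C$ be a curve of degree $n\ge6$ with only simple singularities, and let
$m(C)$ be the sum of their weights. Then
\begin{equation}\label{eq:HIK}
  m(C)\le \frac56n^2-n .
\end{equation}
This is due to Hirzebruch \cite{Hi86} and Ivinskis \cite{Iv} for even $n$, and
to Kobayashi \cite{Ko} for all $n\ge7$. If $n$ is even and equality holds, $C$
is called a \emph{Miyaoka--Kobayashi curve}, or \emph{MK-curve}. For $n\ge8$,
the double plane branched along such a curve is a compact quotient of the
complex ball.

\begin{Que}\label{q:MK}
Ivinskis showed that there are exactly three types of MK-sextics. Does there
exist an MK-curve of any higher degree?
\end{Que}

Dimca and Pokora \cite{DP} have recently proved that there is none of degree
$8$, and they record that no example of degree $n\ge8$ is known.

\begin{Que}\label{q:tac}
Let $\tau(n)$ be the largest number of tacnodes on a curve of degree $n$ with
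only simple singularities. Inequality \eqref{eq:HIK} gives
$\tau(n)\le\frac29n^2$. How close to this bound can one get?
\end{Que}

The best asymptotic result we are aware of has the coefficient $\frac15$. It
comes from Hirano's construction \cite{Hira}; see \cite[Remark 3.3]{GS}.

Our first result, Theorem \ref{thm:MK}, is that the answer to Question
\ref{q:MK} is yes. If $\omega$ is a primitive cube root of unity, then
\begin{multline}\label{eq:C12}
 (y^2+z^2)(z^2+x^2)(x^2+\omega y^2)\\
 \cdot(-\omega x^2+y^2+z^2)(x^2-\omega^2y^2+z^2)(x^2+\omega y^2-\omega^2z^2)=0
\end{multline}
is an MK-curve of degree $12$. We also find two different types in degree $18$.
The proof is short: a classical curve of \emph{odd} degree attains
\eqref{eq:HIK}, and a suitable covering of the plane preserves the equality
while making the degree even.

Question \ref{q:tac} is answered only in part. Theorem \ref{thm:tac} and
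Corollary \ref{cor:upper} give
\[
  \frac{27}{128}n^2-O(n)\ \le\ \tau(n)\ \le\ \frac29n^2 ,
\]
which removes about half of the previous gap. In low degree the two bounds are
close to each other, as Table \ref{tab:tac} shows. For instance, $\tau(16)$ is
$51$ or $52$.

\begin{table}[h]
\centering
\begin{tabular}{|r||c|c|c|c|c||c|}
\hline
\rule{0pt}{1.1em}degree $n$ & $8$ & $16$ & $24$ & $32$ & $40$ & large $n$\\
\hline\hline
\rule{0pt}{1.1em}$\tau(n)\ge$ & $12$ & $51$ & $117$ & $210$ & $330$ &
 $\approx\frac{27}{128}n^2$\\[0.15em]
\hline
\rule{0pt}{1.1em}$\tau(n)\le$ & $12$ & $52$ & $121$ & $219$ & $344$ &
 $\approx\frac{2}{9}n^2$\\[0.15em]
\hline
\end{tabular}
\smallskip
\caption{Bounds for the number of tacnodes. The column $n=8$ is classical.}
\label{tab:tac}
\end{table}

\section{Two Classical Configurations}\label{sec:classical}

Each of our constructions starts from a well-known reducible curve. We describe
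these two curves in the coordinates that we will need.

\subsection{Nine Lines}\label{sec:lines}

Let $(X:Y:Z)$ be coordinates on $\CC P^2$. We denote by $H$ the union of the
nine lines defined by $X$, $Y$, $Z$ and
\[
\begin{array}{lll}
 P_1=Y+Z, & P_2=Z+X, & P_3=X+\omega Y,\\[0.2em]
 Q_1=-\omega X+Y+Z,\quad & Q_2=X-\omega^2Y+Z,\quad & Q_3=X+\omega Y-\omega^2Z.
\end{array}
\]
This is the dual Hesse arrangement. Its role in the theory of ball quotients
goes back to Hirzebruch \cite{Hi83}; see also \cite{BHH}.

\begin{Lem}\label{lem:hesse}
The singularities of $H$ are twelve ordinary triple points. Three of them are
the vertices of the triangle $XYZ=0$, six lie on exactly one side, and three
lie outside the triangle.
\end{Lem}

\begin{proof}
Using $1+\omega+\omega^2=0$, one checks the following incidences:
\[
\begin{array}{ll|ll|ll}
(1:0:0)&Y,Z,P_1&(0:1:0)&Z,X,P_2&(0:0:1)&X,Y,P_3\\
(0:1:-1)&X,P_1,Q_1&(1:0:-1)&Y,P_2,Q_2&(-\omega:1:0)&Z,P_3,Q_3\\
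(0:1:\omega^2)&X,Q_2,Q_3&(1:0:\omega)&Y,Q_1,Q_3&(1:\omega:0)&Z,Q_1,Q_2\\
(-\omega:1:\omega)&P_2,P_3,Q_1&(-\omega:1:-1)&P_1,P_3,Q_2&(1:1:-1)&P_1,P_2,Q_3
\end{array}
\]
The twelve points are distinct, and each of the $36$ pairs of lines occurs
exactly once in the list. So there are no further incidences.
\end{proof}

It follows that
\begin{equation}\label{eq:H}
 m(H)=12\cdot\frac{39}8=\frac{117}2=\frac56\cdot9^2-9 .
\end{equation}

\subsection{Four Conics}\label{sec:conics}

Consider the conics $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3$ defined by
\[
 x^2+y^2+z^2,\qquad -x^2+y^2+z^2,\qquad x^2-y^2+z^2,\qquad x^2+y^2-z^2 .
\]
For any two of these forms, the sum or the difference is a multiple of the
square of a coordinate. Hence any two of the conics are tangent at two points.
The singularities of the union are twelve tacnodes, located at the points
$(0:1:\varepsilon)$ with $\varepsilon^4=1$ and at their images under
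permutations of the coordinates. For configurations of more conics, see
\cite{Me}.

The dual conics have the same four equations in dual coordinates. We denote
their union by $O_8$. It is an octic in the dual plane with twelve tacnodes. Up
to permutations of the coordinates, these tacnodes are the lines
\begin{equation}\label{eq:lines}
 y=z,\qquad y=-z,\qquad y=iz .
\end{equation}

\section{Simple Singularities: Upper Bounds}

For a curve $C$ of degree $n$ with only simple singularities, we put
\[ \delta(C)=\frac56n^2-n-m(C). \]
In even degree, the next result follows from Miyaoka's inequality \cite{Mi}
for the double plane.

\begin{Thm}[Hirzebruch, Ivinskis, Kobayashi, \cite{Hi86,Iv,Ko}]
If $C$ is a reduced plane curve of degree $n\ge7$ with only simple
singularities, then $\delta(C)\ge0$.
\end{Thm}

A tacnode has weight $\frac{15}4$ and all weights are positive. This gives:

\begin{Cor}\label{cor:upper}
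For $n\ge7$ we have $\tau(n)\le\frac29n^2-\frac4{15}n$.
\end{Cor}

In the case of equality there is a second relation between the singularities.
We state it for the three types that concern us. It will be used only in
section \ref{sec:limits}.

\begin{Thm}[Dimca--Pokora, {\cite[Theorem 1.1]{DP}}]\label{thm:DP}
Let $C$ be an MK-curve of degree $n\ge8$ whose singularities are
$aA_1+bA_3+cD_4$. Then
\[ 3a+9b+\frac{45}4c=2n^2-3n . \]
\end{Thm}

\section{Miyaoka--Kobayashi Curves: Constructions}

The aim of this section is the following result.

\begin{Thm}\label{thm:MK}
There exist MK-curves with the following degrees and singularities:
\[
\begin{array}{ll}
 n=12:\quad & 3A_1+12A_3+12D_4,\\[0.2em]
 n=18: & 9A_1+48A_3+12D_4,\\[0.2em]
 n=18: & 12A_1+52A_3+8D_4 .
\end{array}
\]
The first of them is given by equation \eqref{eq:C12}.
\end{Thm}

We first recall where the covering that we use has appeared before. We then
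compute its effect on $\delta$, and prove the theorem in section
\ref{sec:proofMK}.

\subsection{Known Constructions}

Pulling back a curve by a Kummer covering $(x:y:z)\mapsto(x^k:y^k:z^k)$ is a
standard way of creating singular points. Persson \cite{Pe} and Hirano
\cite{Hira} applied it to curves tangent to the sides of the coordinate
triangle.

The closest earlier work is that of Uluda\u g \cite{Ul}. He uses Kummer
coverings branched along part of the orbifold locus to lift ball quotient
structures on $\CC P^2$ to new ones. We apply this idea to $H$, with order $2$
along all nine lines. The three branch lines then disappear from the orbifold
locus, and what remains has even degree and order $2$ everywhere. No orbifold
theory is needed to verify the result.

\subsection{The Covering of Exponent Two}

Let $T$ be the triangle $XYZ=0$, and let
\[ \kappa:\CC P^2\to\CC P^2,\qquad (x:y:z)\mapsto(x^2:y^2:z^2). \]
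Let $B=T\cup R$ be a reduced curve, where $R$ has degree $d$ and contains no
side of $T$. Assume that all singularities of $B$ are of type $A_1$, $A_3$ or
$D_4$. We use the following notation:
\begin{itemize}
\item $a_0,b_0,c_0$ are the numbers of nodes, tacnodes and triple points of $B$
 outside $T$;
\item $a_1,b_1,c_1$ are the corresponding numbers of points lying on exactly one
 side of $T$;
\item $v$ is the number of vertices of $T$ which lie on $R$.
\end{itemize}

\begin{Prop}\label{prop:kummer}
The curve $C=\kappa^*R$ is reduced of degree $2d$, and its singularities are
\[ (4a_0+2b_1+v)\,A_1+(4b_0+2c_1)\,A_3+4c_0\,D_4 . \]
Moreover, $\delta(C)=4\,\delta(B)$.
\end{Prop}

\begin{proof}
Outside $T$, the map $\kappa$ is unramified of degree $4$. This accounts for the
terms $4a_0$, $4b_0$ and $4c_0$.

A point of $R$ on exactly one side has two preimages. At each of them there are
local coordinates in which $\kappa$ is $(x,y)\mapsto(X,Y)=(x^2,y)$, the side
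being $X=0$. There are three cases.
\begin{itemize}
\item If $B$ has a node, then $R$ is a graph $Y=g(X)$. Its preimage $y=g(x^2)$
 is smooth.
\item If $B$ has a tacnode, then $R$ is given by $X=Y^2h(Y)$ with $h(0)\ne0$.
 Its preimage $x^2=y^2h(y)$ has a node.
\item If $B$ has a triple point, then $R$ consists of two graphs $Y=g_1(X)$ and
 $Y=g_2(X)$ with $g_1'(0)\ne g_2'(0)$. Their preimages $y=g_j(x^2)$ are smooth
 and have contact of order $2$, so they form a tacnode.
\end{itemize}
A vertex has one preimage. If the vertex lies on $R$, it is an ordinary triple
point of $B$. So $R$ has a local equation $\alpha X+\beta Y+\cdots$ with
$\alpha\beta\ne0$, where $XY=0$ are the two sides. The preimage
$\alpha x^2+\beta y^2+\cdots=0$ has a node. This proves the first assertion.

B\'ezout's theorem for $R$ and $T$ gives
\[ a_1+2b_1+2c_1+2v=3d . \]
Let $m_0$ be the total weight of the singular points of $B$ outside $T$. Then
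\begin{align*}
 m(B)&=m_0+\tfrac32a_1+\tfrac{15}4b_1+\tfrac{39}8c_1+\tfrac{39}8v+\tfrac32(3-v),\\
 m(C)&=4m_0+3b_1+\tfrac{15}2c_1+\tfrac32v ,
\end{align*}
and therefore
\[ 4m(B)-m(C)=6(a_1+2b_1+2c_1+2v)+18=18d+18 . \]
On the other hand,
\[
 4\Bigl(\tfrac56(d+3)^2-(d+3)\Bigr)-\Bigl(\tfrac56(2d)^2-2d\Bigr)=18d+18 .
\]
Subtracting these two identities gives $4\delta(B)-\delta(C)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MK}}\label{sec:proofMK}

\subsubsection{Degree 12}
We apply Proposition \ref{prop:kummer} to $B=H$. By Lemma \ref{lem:hesse} we
have $c_0=3$, $c_1=6$ and $v=3$, and the other four numbers vanish. The
resulting curve $C_{12}$ has equation \eqref{eq:C12} and singularities
$3A_1+12A_3+12D_4$. By \eqref{eq:H}, it satisfies
$\delta(C_{12})=4\delta(H)=0$. Explicitly,
\[
 3\cdot\frac32+12\cdot\frac{15}4+12\cdot\frac{39}8=108=\frac56\cdot12^2-12 .
\]

\subsubsection{Degree 18}
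The curve $C_{12}$ contains three pairs of lines, one pair above each line
$P_j=0$. The list in the proof of Lemma \ref{lem:hesse} shows the following.
Two lines of the same pair meet in a node of $C_{12}$. Two lines of different
pairs meet in a triple point whose third branch lies on a conic. Each line
contains one node, one tacnode and four triple points.

In particular, no three of the six lines are concurrent. So any three of them
can be taken as the triangle $T$ in Proposition \ref{prop:kummer}, with
$B=C_{12}$. There are two kinds of choices:
\[
\begin{array}{l|ccc|ccc|c}
 & a_0&b_0&c_0&a_1&b_1&c_1&v\\ \hline
 \text{one line from each pair} & 0&9&3&3&3&6&3\\
 \text{one pair and a third line} & 1&9&2&1&3&8&2
\end{array}
\]
We obtain curves of degree $18$ with singularities $9A_1+48A_3+12D_4$ and
$12A_1+52A_3+8D_4$, respectively. Both have $\delta=0$; their total weight is
$252=\frac56\cdot18^2-18$. \qed

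\begin{Rem}
The MK-sextics are all free or nearly free. For a curve of degree $2k$ with
simple singularities, the defect of freeness is $3k^2-3k+1-\sum_p\mu_p$ (see
\cite[Section 1]{DP}). For the curves of Theorem \ref{thm:MK} it equals $4$,
$16$ and $17$. So this property of the sextics does not extend to higher degree.
\end{Rem}

\subsection{What Remains Open}\label{sec:limits}

We do not know whether there is an MK-curve of degree $10$, nor whether there
are MK-curves of arbitrarily large degree. For curves with the same kinds of
singularities as ours, the second problem is tied to Question \ref{q:tac}.

\begin{Prop}
An MK-curve of degree $n\ge8$ with singularities $aA_1+bA_3+cD_4$ satisfies
$4a+3c=4n$ and $b\ge\frac29n^2-2n$.
\end{Prop}

\begin{proof}
Multiply the equality $\frac32a+\frac{15}4b+\frac{39}8c=\frac56n^2-n$ by $12$,
and subtract $5$ times the equality of Theorem \ref{thm:DP}. The result is
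$3a+\frac94c=3n$. Hence $c\le\frac43n$, and Theorem \ref{thm:DP} gives
$9b=2n^2-6n-9c\ge2n^2-18n$.
\end{proof}

An infinite series of such curves would therefore show that the coefficient
$\frac29$ in Corollary \ref{cor:upper} cannot be lowered.

\section{Tacnodes: Lower Bounds}

We now turn to large degrees, where we prove:

\begin{Thm}\label{thm:tac}
For every $N\ge1$ there is a reduced plane curve of degree $8N$ which has
$\frac12(27N^2-3N)$ tacnodes and no other singular point. Consequently,
\[ \tau(n)\ge\frac{27}{128}n^2-O(n). \]
\end{Thm}

Kummer coverings are replaced here by coverings branched along the dual of a
smooth cubic. These are elliptic analogues of the folding maps of the root
system $A_2$, which Chmutov \cite{Chm} used to construct surfaces with many
nodes. As self-maps of the plane they are well known in dynamics under the name
of Latt\`es maps; see for instance \cite{Ro}. We describe the maps first, and
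then place the cubic in a special position with respect to the four conics of
section \ref{sec:conics}.

\subsection{Elliptic Folding Maps}

Let $E\subset\CC P^2$ be a smooth cubic, with a flex as the origin of its group
law. Let $\Pi$ be the dual plane and $\Delta\subset\Pi$ the dual curve of $E$.
The singular points of $\Delta$ are the nine flex tangents. The symmetric group
$S_3$ acts on the abelian surface
\[ A=\{(a,b,c)\in E^3 \mid a+b+c=0\}. \]
The quotient map is $q:A\to\Pi$, where $q(a,b,c)$ is the line which cuts out the
divisor $(a)+(b)+(c)$ on $E$. It is unramified over $\Pi\setminus\Delta$.

A smooth point of $\Delta$ is the tangent at a point $p$ with $3p\ne0$. Its
preimages are the three permutations of $(p,p,-2p)$. The stabilizer of each is
generated by one transposition. So in suitable local coordinates $q$ is
\begin{equation}\label{eq:fold}
 (s,t)\mapsto(S,U)=(s,t^2),\qquad\text{with }\Delta=\{U=0\}.
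\end{equation}

\begin{Prop}\label{prop:fold}
Let $C\subset\Pi$ be a reduced curve of degree $d$ whose singularities are $k$
tacnodes. Assume that $C$ and $\Delta$ meet only at points where both are
smooth. Assume also that they have contact of order $4$ at $l$ of these points
and are transverse at the others. Then for every $N\ge1$ there is a reduced plane
curve of degree $dN$ whose singularities are exactly
\[ kN^2+\frac l2\,(N^2-N) \]
tacnodes.
\end{Prop}

\begin{proof}
We first determine the singular points of $\widetilde C=q^*C$. Each tacnode of
$C$ gives six tacnodes, all with trivial stabilizer. By \eqref{eq:fold},
$\widetilde C$ is smooth above a transverse intersection with $\Delta$. At a
point of contact of order $4$, the curve $C$ is given by $U=S^4h(S)$ with
$h(0)\ne0$. So $\widetilde C$ has a tacnode $t^2=s^4h(s)$ at each of the three
preimages. In total, the singularities of $\widetilde C$ are $6k+3l$ tacnodes.

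Choose an isogeny $\varphi:E'\to E$ of degree $N$, and define $q':A'\to\Pi'$
for $E'$ in the same way as $q$. The isogeny induces an unramified
$S_3$-equivariant covering $\Phi:A'\to A$ of degree $N^2$. It descends to a
finite morphism $f:\Pi'\to\Pi$ of degree $N^2$ with $f\circ q'=q\circ\Phi$.
Being a morphism between projective planes, $f$ is given by forms of degree $N$.
Thus $C'=f^*C$ has degree $dN$.

The curve $q'^*C'=\Phi^*\widetilde C$ has $(6k+3l)N^2$ tacnodes and is smooth
elsewhere. In particular, $C'$ is reduced. If $C'$ is singular at a point, then
$q'^*C'$ is singular at all its preimages. So we only have to examine $C'$ at
the images of these tacnodes.

Suppose that such a tacnode $\xi\in A'$ has a non-trivial stabilizer. Then so
does $\Phi(\xi)$. Up to a permutation, $\Phi(\xi)=(p,p,-2p)$, where the tangent
at $p$ is one of the $l$ points of contact. Since $p\ne-2p$, we must have
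$\xi=(a,a,-2a)$ with $\varphi(a)=p$. Conversely, all points of this form are
tacnodes of $\Phi^*\widetilde C$. So there are $3lN$ tacnodes with a
non-trivial stabilizer. At each of them, $\Phi$ is a local isomorphism and the
stabilizers of $\xi$ and $\Phi(\xi)$ coincide. Hence $f$ is a local isomorphism
at $q'(\xi)$. As $C$ is smooth at the image point, $C'$ is smooth at $q'(\xi)$.

The other $(6k+3l)N^2-3lN$ tacnodes form orbits of six points, at which $q'$ is
unramified. Each orbit gives one tacnode of $C'$.
\end{proof}

\subsection{A Cubic with Three Contacts of Order Four}

Put $r=\sqrt2$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in
$x,y,z$. From now on, $E$ is the cubic defined by
\[ F=8e_3+2(r-3)e_1e_2+(5-3r)e_1^3 . \]
Permutations of the coordinates preserve $E$ and $\Gamma_0$, and they act
transitively on $\Gamma_1,\Gamma_2,\Gamma_3$.

\begin{Lem}\label{lem:cubic}
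The cubic $E$ has the following properties.
\begin{enumerate}
\item It is smooth.
\item It meets each of $\Gamma_1,\Gamma_2,\Gamma_3$ with multiplicity $4$ at one
 point and transversely at two other points. It is transverse to $\Gamma_0$.
\item None of the lines \eqref{eq:lines} is tangent to it.
\item None of its flex tangents is tangent to one of the conics $\Gamma_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Substitute $x=u+v+w$, $y=u+\omega v+\omega^2w$, $z=u+\omega^2v+\omega w$.
Then $e_1=3u$, $e_2=3(u^2-vw)$ and $e_3=u^3+v^3+w^3-3uvw$, so
\[
 F=\lambda u^3+8(v^3+w^3)+\nu\,uvw,\qquad \lambda=89-63r,\quad \nu=30-18r .
\]
Such a cubic is smooth if and only if $\lambda(\nu^3+1728\lambda)\ne0$. Here
$\lambda\ne0$ and $\nu^3+1728\lambda=216(1107-783r)\ne0$.

(2) In the chart $z=r$, the conic $\Gamma_3$ is $x^2+y^2=2$. With $s=x+y$ we have
on this conic
\[ e_1=s+r,\qquad e_2=\tfrac12(s^2-2)+rs,\qquad e_3=\tfrac r2(s^2-2), \]
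and therefore
\[ F=2(1-r)(s+r)(s-2)^2 . \]
Since $4-s^2=(x-y)^2$, the function $s-2$ has a double zero at $(1,1)$, while
$s+r$ has two simple zeros. This accounts for all six intersections. The conics
$\Gamma_1$ and $\Gamma_2$ follow by symmetry.

The conic $\Gamma_0$ is $u^2+2vw=0$. Setting $u=1$ and $w=-1/(2v)$ turns $F=0$
into
\[ 8v^6+(\lambda-\nu/2)v^3-1=0 . \]
This equation has six distinct non-zero roots because $(\lambda-\nu/2)^2+32>0$.

(3) The line $y=z$ is $v=w$. On it, $F=\lambda u^3+\nu uv^2+16v^3$, which has
discriminant $-4\lambda(\nu^3+1728\lambda)\ne0$. On the second line,
\[ F(x,1,-1)=x\bigl((5-3r)x^2-2r-2\bigr) \]
has three distinct roots. On the third line, we put $x=(1+i)(t-1)$ and find
\[ F(x,i,1)=2i(1+i)\bigl((5-3r)t^3+2(r-3)t^2+(7-r)t-4\bigr). \]
The homomorphism $\ZZ[r]\to\ZZ/7\ZZ$ with $r\mapsto3$ sends the last factor to
$-4(t^3-t+1)$. The discriminant of $t^3-t+1$ is $-23$, which is not divisible by
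$7$. So here too the three roots are distinct.

(4) The flexes of $E$ are its nine points on $uvw=0$. Those on $u=0$ are the
permutations of $(x:y:z)=(0:1:-1)$. The tangent at this point is
\[ (r+1)x+(r-3)y+(r-3)z=0 . \]
The squares of its coefficients are $3+2r$, $11-6r$ and $11-6r$. No signed sum of
these numbers vanishes, so the line is tangent to none of the four conics.

For the six other flexes, it suffices by symmetry to consider $\Gamma_0$ and
$\Gamma_1$. The exchange of $v$ and $w$ preserves both conics, so we may restrict
ourselves to the flexes $(u:v:w)=(1:0:\theta)$ with $8\theta^3=-\lambda$. The
norm of $\lambda$ from $\QQ(r)$ to $\QQ$ is $-17$, which is not a cube. Hence
$1,\theta,\theta^2$ are linearly independent over $\QQ(r)$.

In the coordinates $x,y,z$, a line $\alpha u+\beta v+\gamma w=0$ has
coefficients
\[
 (\alpha+\beta+\gamma\ :\ \alpha+\omega^2\beta+\omega\gamma\ :\
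  \alpha+\omega\beta+\omega^2\gamma).
\]
So it is tangent to $\Gamma_0$, respectively to $\Gamma_1$, if and only if
\[
 G_0=\alpha^2+2\beta\gamma,\qquad\text{respectively}\qquad
 G_1=G_0-4\alpha(\beta+\gamma)-2\beta^2-2\gamma^2,
\]
vanishes. The tangent at $(1:0:\theta)$ has
$(\alpha,\beta,\gamma)=(-24\theta^2,\nu,24\theta)$. This gives
\[
 G_0=24(2\nu-3\lambda)\,\theta,\qquad
 G_1=G_0+(96\nu-1152)\,\theta^2-(288\lambda+2\nu^2).
\]
In both expressions the coefficient of $\theta$ is $24(153r-207)\ne0$, so neither
of them vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tac}}

We check the hypotheses of Proposition \ref{prop:fold} for the octic $C=O_8$ of
section \ref{sec:conics} and the cubic $E$ of Lemma \ref{lem:cubic}. By part (3)
of the lemma, no tacnode of $O_8$ lies on $\Delta$. By part (4), no singular
point of $\Delta$ lies on $O_8$.

A point of $O_8\cap\Delta$ is a line which is tangent to $E$ at some point $p$
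and to one of the $\Gamma_j$ at some point $p'$. By biduality, the tangents of
$\Delta$ and of $O_8$ at this point are the lines dual to $p$ and to $p'$. So the
intersection is transverse unless $p=p'$. By part (2), the case $p=p'$ occurs
exactly three times, and each time $E$ and the conic have contact of order $4$.
It is classical that duality preserves the order of contact of two tangent smooth
branches without inflection; a proof for contact of order at least $3$ is given
in \cite[Section 3]{DP}. Hence $O_8$ and $\Delta$ have contact of order $4$ at
these three points.

Proposition \ref{prop:fold}, with $d=8$, $k=12$ and $l=3$, now gives a curve of
degree $8N$ whose singularities are
\[ 12N^2+\tfrac32(N^2-N)=\tfrac12(27N^2-3N) \]
tacnodes. For an arbitrary degree $n\ge8$, take $N=\lfloor n/8\rfloor$ and add
$n-8N$ general lines. These lines create only nodes, and the bound for $\tau(n)$
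follows. \qed

\begin{thebibliography}{BHH87}

\bibitem[BHH87]{BHH}
G.~Barthel, F.~Hirzebruch, and T.~H\"ofer,
\emph{Geradenkonfigurationen und Algebraische Fl\"achen},
Vieweg, Braunschweig, 1987.

\bibitem[Chm92]{Chm}
S.~V. Chmutov,
\emph{Examples of projective surfaces with many singularities},
J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem[DP26]{DP}
A.~Dimca and P.~Pokora,
\emph{There are no Miyaoka--Kobayashi octics},
arXiv:2610.28135, 2026.

\bibitem[GS20]{GS}
G.-M. Greuel and E.~Shustin,
\emph{Plane algebraic curves with prescribed singularities},
arXiv:2008.02640, 2020.

\bibitem[Hira92]{Hira}
A.~Hirano,
\emph{Construction of plane curves with cusps},
Saitama Math. J. \textbf{10} (1992), 21--24.

\bibitem[Hirz83]{Hi83}
F.~Hirzebruch,
\emph{Arrangements of lines and algebraic surfaces},
Arithmetic and Geometry, Vol.~II, Progr. Math. \textbf{36}, Birkh\"auser, 1983,
113--140.

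\bibitem[Hirz86]{Hi86}
F.~Hirzebruch,
\emph{Singularities of algebraic surfaces and characteristic numbers},
Contemp. Math. \textbf{58} (1986), 141--155.

\bibitem[Ivi85]{Iv}
K.~Ivinskis,
\emph{Normale Fl\"achen und die Miyaoka--Kobayashi Ungleichung},
Diplomarbeit, Bonn, 1985.

\bibitem[Kob90]{Ko}
R.~Kobayashi,
\emph{An application of K\"ahler--Einstein metrics to singularities of plane
curves},
Adv. Stud. Pure Math. \textbf{18-I} (1990), 321--326.

\bibitem[Meg00]{Me}
G.~Megyesi,
\emph{Configurations of conics with many tacnodes},
Tohoku Math. J. (2) \textbf{52} (2000), 555--577.

\bibitem[Miy84]{Mi}
Y.~Miyaoka,
\emph{The maximal number of quotient singularities on surfaces with given
numerical invariants},
Math. Ann. \textbf{268} (1984), 159--171.

\bibitem[Per82]{Pe}
U.~Persson,
\emph{Horikawa surfaces with maximal Picard numbers},
Math. Ann. \textbf{259} (1982), 287--312.

\bibitem[Ron09]{Ro}
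F.~Rong,
\emph{Latt\`es maps on $\mathbf P^2$},
arXiv:0909.2472, 2009.

\bibitem[Ulu04]{Ul}
A.~M. Uluda\u g,
\emph{Covering relations between ball-quotient orbifolds},
Math. Ann. \textbf{328} (2004), 503--523.

\end{thebibliography}

\end{document}
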